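\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\begin{document}

\title{Raman chirps and Raman echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The excitation left in a medium by stimulated Raman scattering with a broadened line is computed explicitly at high fluence, with an error bound, together with the output pump of a finite medium. It is a series of chirped waves whose amplitudes are generated by Schur's algorithm. One Stokes phase flip gives two such waves if the line has no Lorentzian wings, and an \emph{infinite train of echoes} if it has them. The proof is a steepest descent analysis with an unbounded number of stationary points, and it needs no assumption on the solitons.
\end{abstract}

\paragraph*{Introduction.}

The equations of transient stimulated Raman scattering (SRS) are integrable \cite{CS}, and the revivals of the depleted pump seen in \cite{DWC}, called Raman spikes, were explained by the inverse spectral transform in \cite{CL}. Leon and Mikhailov \cite{LM} solved the problem on the semi-line for a broadened line. For a Lorentzian line and a Stokes seed with at most one phase flip, they found the reflection coefficient in closed form. They deduced that static solitons and radiation remain in the medium and that a flip can produce a spike. They left open the form of the medium excitation $q$ itself.

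Boiti, Caputo, Leon and Pempinelli \cite{BCLP} confirmed the soliton creation numerically. They also showed that $q$ is continuous at a soliton birth and decays rapidly in $x$ before the first one. Asymptotic formulae are known for the \emph{sharp} line, where the solution becomes self-similar \cite{MLW,FM}; see \cite{MK} for periodic inputs and \cite{MN,LiM,KM} for the related laser amplifier. For the broadened Maxwell-Bloch equations, a Riemann-Hilbert representation is given in \cite{K} and well-posedness is studied in \cite{BPZ}. We know of no asymptotic formula for $q$ in the problem of \cite{LM}, where the number of solitons grows without bound with the fluence.

We prove such a formula here, for a class of lines and inputs that contains both cases solved in \cite{LM}. It shows that Lorentzian wings, however weak, destroy self-similarity at leading order. It also reveals an effect absent from the sharp line theory: a single phase flip writes infinitely many chirped waves in the medium, which we call \emph{Raman echoes}. Their amplitudes are found in closed form, and they appear in the output pump.

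\paragraph*{The SRS equations.}

For $0\le x\le L$ the pump and Stokes envelopes and the medium obey \cite{LM}
\[
\partial_xa_L=qa_Se^{2ikx},\quad \partial_xa_S=-\bar qa_Le^{-2ikx},\quad
\partial_tq=-g\int a_L\bar a_Se^{-2ikx}dk ,
\]
with $g>0$ and $q(x,0)=0$. The input is $(a_L,a_S)=\sqrt{w(k)}A(t)p(t)$ at $x=0$. Here $w\ge0$ is the line shape, $\int w=1$, the envelope $A$ is arbitrary, and $p$ is a unit vector of $\mathbb C^2$.

We use the fluence $\frac g4\int_0^t|A|^2$ as the time $t$, and call $T$ its value at the moment of observation. The vector $\psi=(a_Le^{-ikx},a_Se^{ikx})/(\sqrt wA)$ satisfies
\begin{equation}\label{srs}
\psi_x=U\psi,\quad U=\begin{pmatrix}-ik&q\\-\bar q&ik\end{pmatrix},\quad
\psi|_{x=0}=p,\qquad q_t=-4\int w\,\psi_1\bar\psi_2\,dk .
\end{equation}
Since $U$ is anti-Hermitian, the last right-hand side is globally Lipschitz in $q\in C[0,L]$. Hence there is a unique global solution. We make two assumptions.

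(A) The function $\zeta(k)=\int w(k')(k-k')^{-1}dk'$, ${\rm Im}\,k>0$, is $C^1$ up to the real axis. For some $\kappa\ge0$, as $k\to\infty$ in ${\rm Im}\,k\ge0$,
\[
\zeta=k^{-1}-i\kappa k^{-2}+O(k^{-3}),\qquad \zeta'=-k^{-2}+O(k^{-3}).
\]
Thus $k^2w\to\kappa/\pi$. The Lorentzian line, $\zeta=1/(k+i\kappa)$, and the Voigt line qualify. So does the Gaussian line, with $\kappa=0$.

(B) The vector $p$ takes constant values $p_1,\dots,p_{m+1}$, $m\ge1$, on consecutive intervals. The first $m$ have fluence $\tau T>0$ each, and the last has fluence $\omega_0T=(1-m\tau)T>0$. With $e_2=(0,1)$,
\[
c_0=(p_{m+1}^\dagger p_m)\cdots(p_2^\dagger p_1)(p_1^\dagger e_2)\ne0 .
\]
We make $c_0>0$ by moving a phase from $p_{m+1}$ into $A$. As the $p_j$ may repeat, (B) allows no jump, one jump at any time, or any finite number of jumps at rational fractions of $T$.

\paragraph*{The excited medium.}

Let $R\in SU(2)$ satisfy $Rp_{m+1}=e_2$. Define polynomials $h,f$ of degree at most $m$ by
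\begin{equation}\label{Pi}
\begin{pmatrix}h\\f\end{pmatrix}=\Pi(y)e_2,\quad \Pi=R\,\Pi_m\cdots\Pi_1,\quad
\Pi_j=p_jp_j^\dagger+y(I-p_jp_j^\dagger),
\end{equation}
so that $f(0)=c_0$. For $\vartheta\ge0$, define $F_n(\vartheta)$ and $c_n(\vartheta)>0$ by Schur's algorithm in its $SU(2)$ form \cite{NLFT}:
\begin{equation}\label{schur}
\begin{gathered}
\rho_0(Z)=e^{-\omega_0\vartheta}\frac{h(e^{-\tau\vartheta}Z)}{f(e^{-\tau\vartheta}Z)},\qquad F_n=\rho_n(0),\\
\rho_{n+1}=\frac{\rho_n-F_n}{Z(1+\bar F_n\rho_n)},\qquad c_{n+1}^2=c_n^2(1+|F_n|^2).
\end{gathered}
\end{equation}
Put $\omega_n=\omega_0+n\tau$, $s_n=\sqrt{\omega_n}$ for $n\ge0$, $s_{-1}=0$, and
\[
\lambda=\sqrt{xT},\qquad \mathcal F_n=F_n(2\kappa x/\omega_n),\qquad
\nu_n=\frac1{2\pi}\ln(1+|\mathcal F_n|^2).
\]
Let $c(u)=c_n(2\kappa x/u^2)$ for $s_{n-1}<|u|<s_n$. The phases are
\begin{equation}\label{Theta}
\Theta_n=4\lambda s_n-\nu_n\ln(16\lambda s_n)+\arg\Gamma(1+i\nu_n)-\frac{3\pi}4
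+\frac2\pi\int_{u>0,\ u\ne s_n}\ln\Big|\frac{u-s_n}{u+s_n}\Big|\,d\ln c(u),
\end{equation}
where the Stieltjes integral includes the jumps of $c$ at $s_j$, $j\neq n$.

\medskip\noindent
\textbf{Theorem.} \emph{Assume (A) and (B), with $\tau$ and the $p_j$ fixed. There is a constant $C$ such that, as $\lambda\to\infty$, uniformly for $0<x\le L$ and bounded real $k$,}
\begin{align}
x\,q(x,T)&=2\sqrt\lambda\sum_{n=0}^\infty\sqrt{s_n\nu_n}\;e^{i\arg\mathcal F_n}\cos\Theta_n+O(\ln^C\lambda),\label{q}\\
e^{-ikx}\psi_1(k,x,T)&=\frac1{\sqrt\lambda}\sum_{n=0}^\infty\sqrt{\frac{\nu_n}{s_n}}\;e^{i\arg\mathcal F_n}\sin\Theta_n+O(\lambda^{-1}\ln^C\lambda).\label{out}
\end{align}
\emph{The $\nu_n$ decay faster than any exponential of $n$. If $\kappa=0$, they vanish for $n>m$.}
\medskip

At $x=L$, formula (\ref{out}) gives the output pump $a_L=\sqrt wAe^{ikL}\psi_1$. The proof takes the next six sections. Constants $C$ may change from line to line, and never depend on $x$, $T$ or $n$.

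\paragraph*{Lax pair.}

Let $Y_x=UY$ with $Y|_{x=0}=I$. Then $Y$ is entire in $k$ and lies in $SU(2)$ for real $k$. For ${\rm Im}\,k>0$ put
\[
V=i\int\frac{w(k')\Sigma(k')}{k-k'}dk',\qquad \Sigma=2\psi\psi^\dagger-I .
\]
From $\Sigma_x=[U,\Sigma]$ and (\ref{srs}) one gets $U_t-V_x+[U,V]=0$, as in \cite{LM}. Write $V_0=V|_{x=0}=i\zeta(2pp^\dagger-I)$. The matrix $Y_t-VY+YV_0$ solves the $x$-equation and vanishes at $x=0$, so it is zero.

Let $\Phi_t=V_0\Phi$ with $\Phi|_{t=0}=I$. Then $G=Y\Phi e^{ikx\sigma_3}$ obeys $G_t=VG$ and $G|_{t=0}=I$. As $\|V\|\le1/{\rm Im}\,k$, the matrix $G$ is bounded for ${\rm Im}\,k\ge1$, and its definition shows that it is bounded for $0\le{\rm Im}\,k\le1$. Integrating $G_t=VG$ and using (\ref{srs}), we find at $t=T$
\begin{equation}\label{rec}
\lim_{k\to i\infty}G=I,\qquad q=2i\lim_{k\to i\infty}kG_{12}.
\end{equation}

\paragraph*{Scattering problem.}

Write $z^\omega=e^{-2i\omega T\zeta}$, so that $|z|\le1$, and put $y=z^\tau$, $\epsilon_n=z^{\omega_n}e^{-2ikx}$. Solving for $\Phi$ on each interval gives
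\[
R\Phi=e^{iT\zeta}\,{\rm diag}(z^{\omega_0},1)\,\Pi(y).
\]
The reflection coefficient of \cite{LM} is $\Phi_{12}/\Phi_{22}$. We never divide by $\Phi_{22}$, so the solitons need no separate treatment.

Fix an integer $N$ with $N\tau\ge\omega_0$. Since $\det\Pi=y^m$ and $f(0)\neq0$, the polynomials $f$ and $y^Nh$ have no common zero. Choose polynomials $\alpha,\beta$ with $\alpha f-y^N\beta h=1$, and define
\begin{equation}\label{Gt}
\tilde G=\mathcal U\begin{pmatrix}\alpha&\epsilon_0h\\y^N\beta/\epsilon_0&f\end{pmatrix},\qquad
\mathcal U=YR^{-1}e^{ikx\sigma_3}.
\end{equation}
The matrices $\left(\begin{smallmatrix}\alpha&h\\y^N\beta&f\end{smallmatrix}\right)$ and $\Pi\,{\rm diag}(y^{-m},1)$ have determinant 1 and the same second column. Therefore, for some Laurent polynomial $J$,
\[
\tilde G=G\,e^{iT\zeta\sigma_3}\begin{pmatrix}1&0\\J(y)/\epsilon_0&1\end{pmatrix}.
\]
For fixed $x,T$, the matrix $\tilde G$ is thus holomorphic and bounded in the upper half-plane, continuous up to the real axis, and satisfies (\ref{rec}). On the real axis $\mathcal U\in SU(2)$.

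\paragraph*{Echo recursion.}

Start from $(\alpha_0,h_0,\beta_0,f_0)=(c_0\alpha,\,c_0h,\,y^{N-1}\beta/c_0,\,f/c_0)$ and set
\begin{equation}\label{recur}
\begin{gathered}
a_n=h_n(0),\quad c_{n+1}^2=c_n^2+\frac{e^{-2\omega_n\vartheta}a_n\bar a_n}{c_n^2},\quad
b_n=\frac{e^{-2\omega_n\vartheta}\bar a_n}{c_n^2c_{n+1}^2},\\
yh_{n+1}=h_n-a_nf_n,\qquad f_{n+1}=f_n+b_nyh_{n+1},\\
\alpha_{n+1}=\alpha_n-a_ny\beta_n,\qquad \beta_{n+1}=y\beta_n+b_n\alpha_{n+1}.
\end{gathered}
\end{equation}
These are polynomials in $y$, with $\alpha_n(0)=f_n(0)=1$ and $\deg h_n,\deg f_n\le m$. Substitution shows that $\rho_n=e^{-\omega_n\vartheta}c_n^{-2}h_n/f_n$, taken at $y=e^{-\tau\vartheta}Z$, solves (\ref{schur}). Hence $F_n=e^{-\omega_n\vartheta}a_n/c_n^2$. The matrices
\[
X_n=\begin{pmatrix}\alpha_n&\epsilon_nh_n\\\beta_n/\epsilon_{n-1}&f_n\end{pmatrix},\qquad
\Omega_n=\begin{pmatrix}\alpha_{n+1}&\epsilon_{n+1}h_{n+1}\\\beta_n/\epsilon_{n-1}&f_n\end{pmatrix}
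\]
have determinant 1 and satisfy
\begin{equation}\label{fact}
X_n=\begin{pmatrix}1&a_n\epsilon_n\\0&1\end{pmatrix}\Omega_n,\qquad
X_{n+1}=\begin{pmatrix}1&0\\b_n/\epsilon_n&1\end{pmatrix}\Omega_n .
\end{equation}
If $|\epsilon_n|=e^{-\omega_n\vartheta}$ and $o=a_n\epsilon_n/c_n^2$, it follows that
\begin{equation}\label{unit}
c_{n+1}^{-\sigma_3}X_{n+1}=\frac1{\sqrt{1+|o|^2}}\begin{pmatrix}1&-o\\\bar o&1\end{pmatrix}c_n^{-\sigma_3}X_n .
\end{equation}
Let $\|\cdot\|$ denote the sum of the moduli of the coefficients of a polynomial.

\medskip\noindent
\textbf{Lemma.} \emph{At $\vartheta=0$ and for $n>m$, one has $h_n=0$ and $f_n=\alpha_n=c_n=1$. For $0\le\vartheta\le C/(n+1)$, the numbers $c_n^{\pm1},a_n,b_n$, the four polynomials, and their $\vartheta$-derivatives are bounded uniformly in $n$. In the same range, for $n>2m$,}
\begin{equation}\label{small}
\|h_n\|+\|\partial_\vartheta h_n\|\le C(C\vartheta)^{(n-1)/m-2}.
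\end{equation}

\noindent\emph{Proof.} Let $\vartheta=0$. On $|y|=1$ the matrix $\Pi$ is unitary, so (\ref{unit}) gives $c_n^{-2}|h_n|^2+c_n^2|f_n|^2=1$ there. Suppose $\deg h_n,\deg f_n\le d$ with $d\ge1$. Then $\deg h_{n+1}\le d-1$ and $\deg f_{n+1}\le d$. The coefficient of $y^d$ in the identity for $n+1$ forces $\deg f_{n+1}\le d-1$. After $m$ steps both polynomials are constant, so $h_{m+1}=0$ and $f_{m+1}=c_{m+1}=1$. The determinant gives $\alpha_{m+1}=1$.

Next take $\vartheta\ne0$ small and complex, reading $\bar a_n$ as $\overline{a_n(\bar\vartheta)}$. Let $\|\cdot\|_*$ be the norm in which the coefficient of $y^j$ has weight $\varpi^j$, with $\varpi=(C_1|\vartheta|)^{-1/m}$. Given $\varepsilon>0$, take $C_1$ large and then $\vartheta_0$ small. For $|\vartheta|\le\vartheta_0$ we then have $\varpi\ge4$, $|e^{-2\omega_n\vartheta}|\le2^n$ for $n\ge1$, and
\[
\|h_{m+1}\|_*,\quad\|f_{m+1}-1\|_*,\quad|c_{m+1}^2-1|\le\varepsilon .
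\]
As long as $\|f_n-1\|_*\le1$ and $|c_n^2-1|\le\frac12$,
\[
\varpi\|h_{n+1}\|_*\le\|h_n-a_n\|_*+|a_n|\,\|f_n-1\|_*\le\|h_n\|_* .
\]
So $\|h_n\|_*\le\varepsilon\varpi^{m+1-n}$ and $|a_n|+|b_n|\le C\varepsilon2^{-n}$. The increments of $c_n^2$ and $f_n$ then sum to $O(\varepsilon^2)$, and for small $\varepsilon$ the two conditions persist for all $n$. The norms of $\alpha_n,\beta_n$ grow by at most $\prod(1+|a_n|)(1+|b_n|)<\infty$.

Cauchy's estimates give the derivative bounds and (\ref{small}) for $0\le\vartheta\le\vartheta_0/2$. Only finitely many $n$ allow a larger $\vartheta$, and for them the claims follow from smoothness in $\vartheta$. $\square$
\medskip

The Lemma proves the last two assertions of the Theorem. It also shows that $\ln c$ has bounded variation and is $O(u^{-2})$, so that (\ref{Theta}) converges.

\paragraph*{Steepest descent.}

We now approximate $\tilde G$, following the $\bar\partial$ version \cite{DMM} of the method of \cite{DZ}. Put
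\[
s=kx/\lambda=u+iv,\qquad M=\lceil\ln\lambda\rceil,\qquad \eta=1/\ln\lambda .
\]
The gaps between $s_0,\dots,s_M$ are at least $\sqrt\eta/C$, which is much larger than $\eta$. We write $a\lesssim b$ for $|a|\le Cb\ln^C\lambda$, and $\lambda'$ for $\lambda/(C\ln^C\lambda)$. Fix a smooth $\chi$ with values in $[0,1]$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

By (A), $z^\omega=e^{\omega(\ell-2i\lambda/s)}$, where
\begin{equation}\label{ell}
\ell(s)=-2\kappa x/s^2+O(\lambda^{-1}|s|^{-3}),\qquad \ell'(s)=O(|s|^{-3}).
\end{equation}
Wherever $\omega_n/|s|^2$ is bounded, we therefore have
\begin{equation}\label{sign}
|\epsilon_n|\asymp e^{2\lambda v(1-\omega_n/|s|^2)},\qquad |y|\asymp e^{-2\tau\lambda v/|s|^2}.
\end{equation}
For $n=0$ and $|s|\ge\eta$, this holds up to factors $e^{C\ln^2\lambda}$, which are harmless when $v\ge\eta$. The entry $\beta_0/\epsilon_{-1}$ is $O(e^{-2\lambda v})$, by the choice of $N$. So $X_n-I$ decays off the real axis for $s_{n-1}<|s|<s_n$, and $\Omega_n-I$ decays for $s_{n-1}<|s|<s_{n+1}$.

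On the real axis take $\vartheta(u)=-\ln|z|=-{\rm Re}\,\ell(u)$, so that (\ref{unit}) applies. Extend it by $\vartheta(s)=\vartheta(u)\chi(v/|u|)$. For $|s|\ge s_0/2$ we have $\vartheta=O(|s|^{-2})$ and $\nabla\vartheta=O(|s|^{-3})$. All coefficients in (\ref{recur}) are now evaluated at $\vartheta(s)$, and $X_0$ does not depend on it. By (\ref{small}),
\begin{equation}\label{tail}
\|h_M\|+\|\partial_\vartheta h_M\|\le\lambda^{-10}|s|^{-4}\qquad(|s|\ge s_{M-1}).
\end{equation}

Call zone $n$ the set $s_{n-1}<|u|<s_n$ for $n<M$, and zone $M$ the set $|u|>s_{M-1}$. We define a matrix $X$ in three steps.

(i) In the strip $v\le2\eta$, put $X=X_n$ in zone $n$. For $|s|\ge2s_M$, put $X=X_M$. In $X_M$, multiply $h_M$ by $\chi(\lambda v(1-\omega_M/|s|^2))$, which removes the region where $\epsilon_M$ is large.

(ii) In the boxes $||u|-s_n|<8\eta$, $v\le2\eta$, $n<M$, replace this by $X=\Lambda_n\Omega_n$. Here $\chi_n=\chi(4v/||u|-s_n|)$ and
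\[
\Lambda_n=\begin{pmatrix}1&\chi_na_n\epsilon_n\\0&1\end{pmatrix}\ \ (|u|<s_n),\qquad
\Lambda_n=\begin{pmatrix}1&0\\\chi_nb_n/\epsilon_n&1\end{pmatrix}\ \ (|u|>s_n).
\]
By (\ref{fact}), this agrees with (i) on the real axis and on the vertical sides of the boxes.

(iii) Replace $X$ by $I+\chi_*(X-I)$, where $\chi_*=1-(1-\chi(v/\eta))\chi(|s|/2s_M)$, and put $X=I$ where $\chi_*=0$. Where $0<\chi_*<1$, the matrix $X-I$ is $O(\lambda^{-9})$, by (\ref{sign}) and (\ref{tail}).

Then $X$ is smooth for $v>0$. In the region $|s|<s_0/2$, $v<\eta$ it equals $X_0$ and is holomorphic. Elsewhere $X^{\pm1}$ are uniformly bounded. For large $|s|$ with $v\ge2|u|$ we have $\vartheta=0$, so $X$ is holomorphic and lower triangular there, and it tends to $I$.

Let $\tilde c(u)=c_n(\vartheta(u))$ in zone $n$, and
\[
\Delta(s)=\exp\Big(\frac i\pi\int\frac{\ln\tilde c(u')}{u'-s}du'\Big).
\]
The function $\ln\tilde c$ is bounded, is $O(u^{-2})$, and is uniformly Lipschitz in each zone. Hence $\Delta^{\pm1}$ are uniformly bounded, $\Delta\to1$ at $i\infty$, and $|\Delta|=1/\tilde c$ on the real axis.

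\paragraph*{Stationary points.}

Fix $n<M$ and work in the half-disc $|s-s_n|\le\eta$. Put $\tilde F=F_n(\vartheta(s_n))$ and $\nu=\frac1{2\pi}\ln(1+|\tilde F|^2)$. At $s_n$ the function $\ln\tilde c$ jumps by $\pi\nu$. Subtracting this jump leaves the Cauchy integral of a Lipschitz function, so
\begin{equation}\label{Dloc}
\Delta(s)(s_n-s)^{i\nu}-\frac{e^{i\delta}}{c_n(\vartheta(s_n))}\lesssim|s-s_n|\,\big|\ln|s-s_n|\big|,\qquad
\delta=-\frac1\pi\int_{u\ne s_n}\ln|u-s_n|\,d\ln\tilde c(u).
\end{equation}
Powers are taken on the principal branch. With $\xi=2\sqrt{\lambda/s}\,(s-s_n)$, one has exactly $\epsilon_n=e^{\omega_n\ell-4i\lambda s_n-i\xi^2/2}$. Define
\begin{equation}\label{r}
r=\tilde F\,(4\lambda/s_n)^{i\nu}\,e^{2i\delta-4i\lambda s_n+i\omega_n{\rm Im}\,\ell(s_n)},\qquad
\Xi=(-\xi)^{i\nu}e^{i\xi^2/4}.
\end{equation}
Let $\Lambda^0$ be triangular like $\Lambda_n$, with off-diagonal entry $\chi_nr\,\Xi^{-2}$ for $u<s_n$ and $\chi_n\bar r\,\Xi^2/(1+|r|^2)$ for $u>s_n$. By (\ref{ell}), (\ref{Dloc}) and the Lemma, the triangular matrix
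\begin{equation}\label{mis}
(\Lambda^0)^{-1}\Delta^{\sigma_3}\Lambda_n\Delta^{-\sigma_3}
\end{equation}
has off-diagonal entry $\chi_n\mathsf e\,e^{\mp i\xi^2/2}$ on the two sides respectively, where $\mathsf e\lesssim|s-s_n|\,|\ln|s-s_n||$ and $\bar\partial\mathsf e\lesssim1$.

The model problem for $\Lambda^0$ is solved by parabolic cylinder functions \cite{Its,DZ}. Put
\[
B=\frac{r\,e^{i\pi/4-\pi\nu/2}\,\Gamma(1-i\nu)}{\sqrt{2\pi}},\qquad |B|^2=\nu,
\]
\[
\Psi=\begin{pmatrix}
D_{-i\nu}(e^{-3i\pi/4}\xi)&e^{-i\pi/4}BD_{i\nu-1}(e^{-i\pi/4}\xi)\\
e^{i\pi/4}\bar BD_{-i\nu-1}(e^{-3i\pi/4}\xi)&D_{i\nu}(e^{-i\pi/4}\xi)\end{pmatrix}
\begin{pmatrix}e^{-\pi\nu/4}&0\\0&e^{3\pi\nu/4}\end{pmatrix}.
\]
We use the classical expansion $D_a(\varsigma)=\varsigma^ae^{-\varsigma^2/4}(1+O(\varsigma^{-2}))$, valid in closed subsectors of $|\arg\varsigma|<3\pi/4$. In closed subsectors of $\pi/4<\pm\arg\varsigma<5\pi/4$ one adds \cite{WW}
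\[
-\sqrt{2\pi}\,\Gamma(-a)^{-1}e^{\pm i\pi a}\varsigma^{-a-1}e^{\varsigma^2/4}(1+O(\varsigma^{-2})).
\]
The factor $(\Lambda^0)^{-1}$ cancels exactly these added terms. So $\mathcal P=\Psi\,\Xi^{\sigma_3}(\Lambda^0)^{-1}$ is uniformly bounded, and
\begin{equation}\label{P}
\mathcal P=I+\frac{\mathcal P_1}\xi+O(\xi^{-2}),\qquad \mathcal P_1=\begin{pmatrix}0&B\\-\bar B&0\end{pmatrix}.
\end{equation}
Moreover $\Psi_\xi=i\left(\begin{smallmatrix}-\xi/2&B\\\bar B&\xi/2\end{smallmatrix}\right)\Psi$, and the coefficient lies in $su(2)$ for real $\xi$. On each real half-line, $\mathcal P$ is $\Psi$ times a constant matrix times a diagonal matrix of $SU(2)$. With (\ref{P}), this gives $\mathcal P\in SU(2)$ there.

Let $\mathcal Q=\mathcal P$ for $|s-s_n|\le\eta/2$. In the rest of the half-disc let $\mathcal Q=\exp(\phi\ln\mathcal P)$, with $\phi=\chi(2|s-s_n|/\eta)$.

The point $-s_n$ is treated by reflection. Indeed $\overline{X(-\bar s)}$ and $\overline{\Delta(-\bar s)}$ have the same form as $X$ and $\Delta$, with conjugate coefficients and with $\vartheta(-u)$ in place of $\vartheta(u)$. We build $\mathcal Q$ for these data and reflect it back. Outside the $2M$ half-discs we put $\mathcal Q=I$.

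\paragraph*{Solution of SRS.}

Define
\[
\hat G=\mathcal Q\Delta^{\sigma_3}X,\qquad E=\tilde G\hat G^{-1},\qquad W=-(\bar\partial\hat G)\hat G^{-1}.
\]
By (\ref{Gt}), (\ref{unit}) and $|\Delta|=1/\tilde c$, we have $E\in SU(2)$ on the real axis. Extend $E$ and $W$ to the lower half-plane by the rule $E(\bar s)=\sigma_2\overline{E(s)}\sigma_2$. For fixed $x,T$, the matrix $E$ is bounded, and it is continuous except possibly at the points $\pm s_n$. Hence $\bar\partial E=EW$ in the whole plane, in the sense of distributions.

There are four contributions to $W$.
\begin{itemize}
\item The terms in $\bar\partial\vartheta$. Since $\alpha_n(0)=f_n(0)=1$, every entry of $\partial_\vartheta X$ carries a decaying factor from (\ref{sign}), or is controlled by (\ref{tail}).
\item The terms in $\bar\partial\chi_n$. They are $\lesssim e^{-\lambda'}$ outside the discs of radius $\eta/2$. Inside these discs, $\hat G$ is the product of the bounded holomorphic matrix $\Psi\Xi^{\sigma_3}$, the matrix (\ref{mis}), and $\Delta^{\sigma_3}\Omega_n$. There they are $\lesssim|\ln|s\mp s_n||\,e^{-\lambda'|s\mp s_n|^2}$.
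\item The cutoffs in (i) and (iii). They give $O(\lambda^{-5}|s|^{-4})$ and vanish for $|s|<\eta$.
\item The terms in $\bar\partial\phi$. By (\ref{P}), they equal $-\bar\partial\phi\,\mathcal P_1/\xi$ on the full annulus around $s_n$, up to an error $\lesssim\lambda^{-1}$.
\end{itemize}
Let $W_0$ be the sum of these leading annulus terms over all $\pm s_n$, and let $W_1=W-W_0$. Then $W_0\lesssim\lambda^{-1/2}$, with support in $|s|\le2s_M$, and for $v\ge0$
\begin{align*}
W_1&\lesssim\lambda^{-1}+\sum_{n<M,\,\pm}\Big(e^{-\lambda'v|u\mp s_n|}+\big|\ln|s\mp s_n|\big|\,e^{-\lambda'|s\mp s_n|^2}\Big)&&(|s|\le4s_M),\\
W_1&\lesssim|s|^{-3}\big(e^{-\lambda'v/|s|^2}+\lambda^{-5}\big)&&(|s|\ge4s_M).
\end{align*}
Integration gives $\|W_1\|_{L^1}\lesssim\lambda^{-1}$. For the second line, use polar coordinates and $\int_1^\infty R^{-2}\min(1,R/\lambda')\,dR\lesssim\lambda^{-1}$. Splitting the next integral at $|s-s'|=\lambda^{-1/2}$ then gives
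\[
\sup_s\int\frac{|W(s')|}{|s-s'|}\,d^2s'\lesssim\lambda^{-1/2}.
\]
As $E\to I$ at $i\infty$, Liouville's theorem yields
\begin{equation}\label{E}
E(s)=I+\frac1\pi\int\frac{E(s')W(s')}{s-s'}\,d^2s' .
\end{equation}
Hence $\|E-I\|_\infty\lesssim\lambda^{-1/2}$ and $\|EW-W_0\|_{L^1}\lesssim\lambda^{-1}$. Outside the discs, the Cauchy-Pompeiu formula gives
\begin{equation}\label{res}
\frac1\pi\int\frac{W_0(s')}{s-s'}\,d^2s'=\sum_{n<M,\,\pm}\frac{\mathcal R_n^\pm}{s\mp s_n},\qquad
\mathcal R_n^+=\frac12\sqrt{\frac{s_n}\lambda}\;\mathcal P_1 .
\end{equation}

We now pass to the limiting coefficients. By (\ref{ell}) and the Lemma, $\tilde F-\mathcal F_n\lesssim\lambda^{-1}$ and $\ln(\tilde c/c)\lesssim\lambda^{-1}(1+|u|)^{-3}$. Replacing $\tilde c$ by $c$ changes $\delta$ by $\lesssim\lambda^{-1}$. To see this, apply (\ref{Dloc}) to both functions at $s=s_n-1/\lambda$. In the principal value integral, use the Lipschitz bound for $|u-s|<1/\lambda$, and the bound on $\ln(\tilde c/c)$ elsewhere. Since $c$ is even, the limiting value of $\delta$ is
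\[
\nu_n\ln(2s_n)-\frac1\pi\int_{u>0,\ u\ne s_n}\ln\Big|\frac{u-s_n}{u+s_n}\Big|\,d\ln c(u).
\]
Insert this in (\ref{r}), note that $B$ is Lipschitz in $r$, and use the reflection for $-s_n$. The result is
\begin{equation}\label{R}
2i(\mathcal R_n^\pm)_{12}-\sqrt{s_n\nu_n/\lambda}\;e^{i\arg\mathcal F_n\mp i\Theta_n}\lesssim\lambda^{-3/2}.
\end{equation}

For large $|s|$ with $|v|\ge2|u|$ we have $W=0$, and on the far imaginary axis $\hat G$ is lower triangular. So (\ref{rec}) and (\ref{E}) give
\[
xq=2i\lambda\lim_{s\to i\infty}sE_{12}=\frac{2i\lambda}\pi\int(EW)_{12}\,d^2s' .
\]
Together with (\ref{res}) and (\ref{R}), this is (\ref{q}). The terms $n\ge M$ are negligible by (\ref{small}).

For bounded real $k$ we have $s=O(1/\lambda)$, and there $\mathcal U=E(c_0\Delta)^{\sigma_3}$. Since $\psi=YR^{-1}e_2$, it follows that $e^{-ikx}\psi_1=E_{12}/(c_0\Delta)$. Now $c_0\Delta-1\lesssim\lambda^{-1}$, because $\tilde c$ is constant near $0$ and $c$ is even. Also $W=0$ for $|s'|<\eta$. Thus (\ref{E})--(\ref{R}) give (\ref{out}), and the Theorem is proved.

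\paragraph*{Stokes phase flip and Raman echoes.}

Consider the inputs of \cite{LM}, for which $m=1$ and $p_1\propto(1,e^{-\gamma})$ with $\gamma>0$.

Without a flip, $p_2=p_1$ and $h/f=-e^\gamma y$. Only the term $n=1$ survives, with $s_1=1$ and
\[
\mathcal F_1=-e^{\gamma-2\kappa x},\qquad \nu_1=\frac1{2\pi}\ln\big(1+e^{2\gamma-4\kappa x}\big).
\]
All the solitons and the radiation thus add up to one chirp. For $\kappa>0$ its amplitude depends on $\kappa x$, so $xq$ is not asymptotically a function of $xT$ alone.

Now let the seed flip at fluence $T_0=\tau T$, so that $p_2\propto(1,-e^{-\gamma})$. The leading part of $\Theta_n$ is
\[
4\sqrt{x\,[\,T+(n-1)T_0\,]}.
\]
The wave $n=0$ starts at the flip and the wave $n=1$ at the pulse front. The waves $n\ge2$ are the echoes: they behave as if started at the negative fluences $-T_0,-2T_0,\dots$

Put $S=\sinh\gamma$, $\varrho_0=e^{-\omega_0\vartheta}$ and $\varrho_1=e^{\gamma-\tau\vartheta}$. From (\ref{Pi}),
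\[
\rho_0=-\varrho_0\,\frac{1+S\varrho_1Z}{S-\varrho_1Z},\qquad F_0=-\frac{\varrho_0}S .
\]
Define
\[
\begin{gathered}
K=\varrho_0\varrho_1\cosh^2\gamma,\quad P=S\varrho_1(1-\varrho_0^2),\quad H=S^2+\varrho_0^2+\varrho_1^2(1+S^2\varrho_0^2),\\
d_0=1,\quad d_1=S^2+\varrho_0^2,\quad d_{n+1}=Hd_n-P^2d_{n-1}.
\end{gathered}
\]
One checks that $d_2d_0-d_1^2=K^2$. Hence $d_{n+1}d_{n-1}-d_n^2=K^2P^{2n-2}$, and all $d_n$ are positive. With this identity, induction in (\ref{schur}) gives for $n\ge1$
\begin{equation}\label{Fn}
\rho_n=\frac{-KP^{n-1}}{d_n-Pd_{n-1}Z},\qquad F_n=-\frac{KP^{n-1}}{d_n},\qquad c_n^2=\frac{c_0^2\,d_n}{S^2d_{n-1}} .
\end{equation}

If $\kappa=0$, then $P=0$ and there are two waves only, with $\mathcal F_0=-1/\sinh\gamma$ and $\mathcal F_1=-e^\gamma$.

If $\kappa>0$, then $P>0$ and \emph{every} $\mathcal F_n$ is nonzero. We have $H=d_1+(K^2+P^2)/d_1>2P$, and solving the recurrence gives
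\begin{equation}\label{sech}
F_n=-\frac{\sinh\mu}{\cosh(n\mu+\varphi)},\qquad \cosh\mu=\frac H{2P},\qquad
e^{2\varphi}=\frac{d_1-Pe^{-\mu}}{Pe^\mu-d_1}\qquad(n\ge1).
\end{equation}
This is the profile of the Ablowitz-Ladik lattice soliton \cite{AL}, with the echo number as lattice site. The $n$th echo samples it at $\vartheta=2\kappa x/\omega_n$.

The echoes are not small corrections. For fixed $n\ge1$, formula (\ref{Fn}) gives
\[
\lim_{\kappa x\to\infty}e^{2\kappa x}\mathcal F_n=-\frac{\cosh^2\gamma}{\sinh\gamma}\Big(\frac{e^\gamma}{\sinh\gamma}\Big)^n ,
\]
while $e^{2\kappa x}\mathcal F_0=-1/\sinh\gamma$. Since $e^\gamma/\sinh\gamma>2$, any given echo exceeds both primary waves in (\ref{q}) at a sufficiently large fixed depth.

\paragraph*{Conclusion.}

We have established:\\
1 - An explicit high-fluence formula, with error bound, for the medium excitation left undetermined in \cite{LM}. It holds for all lines (A) and inputs (B), whatever the number of solitons.\\
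2 - The corresponding formula for the output pump of a medium of finite length.\\
3 - That the line shape enters the leading term only through its wing coefficient $\kappa$, and that $\kappa>0$ breaks self-similarity.\\
4 - That one Stokes phase flip creates infinitely many echoes if and only if $\kappa>0$, with the amplitudes (\ref{sech}).

\paragraph*{Comments.}

1 - For the Lorentzian line and the constant input $p\simeq(\varepsilon,1)$, the linearization of (\ref{srs}) has the exact solution $q=\varepsilon e^{-2\kappa x}\partial_xJ_0(4\sqrt{xT})$. Its asymptotics agree with (\ref{q}) in amplitude and in phase.\\
2 - Each single wave has the form familiar from the sharp line theory \cite{FM,MN,KM}, where there is one pair of stationary points. The local model, the $\bar\partial$ method and Schur's algorithm are borrowed, and the norm estimate in the Lemma is of Baxter's type \cite{Bax}. What is new is the chain of factorizations (\ref{fact}), one for each annulus, and its control for an unbounded number of stationary points.\\
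3 - Photon echoes have been studied by inverse scattering before, for instance in \cite{ZM}. Those are pulses separated in time. The Raman echoes overlap throughout the medium and are distinguished by their chirp rates.\\
4 - The Theorem does not cover the entrance layer $xT=O(1)$, the limit $T-T_0\ll T$ just after a flip, several jumps at incommensurate fluences, or a continuously varying pump/Stokes ratio.

\end{document}
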